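\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{{|\!|\!|#1|\!|\!|}}

\begin{document}

\title{The Breakdown Point of Matrix Completion with Manipulated Columns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the completion of an $m\times n$ matrix of rank $r$ and incoherence $\mu$ when each entry is revealed with probability $p$ and an adversary controls $s$ columns, including which of their entries are revealed. Chen, Xu, Caramanis and Sanghavi showed that efficient recovery is possible for $s\lesssim np/((\mu r)^{3/2}\log^3(m+n))$ and that no method succeeds for $s\gtrsim np/(\mu r)$. We close this gap. A short sequence of convex programs recovers the column space and all honest columns exactly whenever $s\le c\,np/(\mu r)$ and $p\ge C\mu r\log^2(m+n)/\min(m,n)$. Neither condition involves the condition number, and the adversary may act after seeing all the data.

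The estimator treats the manipulations as sparse individual effects with a penalty of their own, and caps the leverage of each column by means of a set that is updated from round to round. We also show that without this cap the exponent $3/2$ cannot be improved at small sampling rates.
\end{abstract}

\section{Introduction}

A recommender system sees a few ratings from each user and must predict the rest. If the rating matrix has low rank and its singular vectors are spread out, nuclear norm minimization does so exactly from a small random sample, see \cite{cr09}, \cite{ct10}, \cite{gross11}, \cite{recht11} and \cite{chen15}. For uncorrupted data the theory is by now very precise. \cite{hariri26} and \cite{yan26} obtain the optimal order of the sample size, and \cite{kelner23} and \cite{cai26} give fast iterative methods.

Some users, however, may be fake. A fake user decides both which items to rate and what to report, so an entire column of the data is hostile. Results on scattered outliers, such as \cite{cfmy21}, do not cover this case. Writing $L_j^*$ for the $j$th column of the low-rank matrix $L^*\in\R^{m\times n}$, the model is
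\begin{align}
y_j=R_j(L^*_j+c^*_j+\epsilon_j),\qquad j=1,\dots,n.\label{model}
\end{align}
Here $R_j$ keeps the observed coordinates and sets the others to zero, $\epsilon_j$ is noise, and $c_j^*\in\R^m$ vanishes for all but $s$ users. An honest user reveals each entry with probability $p$. For the other users both $c_j^*$ and $R_j$ are arbitrary. The question is how large $s$ can be.

For $p=1$, \cite{xcs12} showed that a convex program tolerates $s$ of order $n/(\mu r)$, where $r$ is the rank and $\mu$ the incoherence of $L^*$. The closest work to ours is \cite{cxcs16}, who allow $p$ to be small. They trim heavily sampled columns and then minimize a nuclear norm plus a sum of column norms. For $p\gtrsim\mu r\log^2(m+n)/\min(m,n)$ they show that
\begin{align}
s\lesssim \frac{np}{(\mu r)^{3/2}\log^3(m+n)}\ \text{ is sufficient, while }\ s\lesssim\frac{np}{\mu r}\ \text{ is necessary.}\label{gap}
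\end{align}
To the best of our knowledge this gap has not been closed. It is a substantial one: when $p$ is within logarithmic factors of its smallest admissible value and the rank grows polynomially, the sufficient condition does not allow a single fake user. \cite{klt17} treat corrupted columns together with noise, but they assume bounded entries and their error bounds do not vanish with the noise.

Our setting resembles that of \cite{kock13}. In a panel regression he keeps the individual effects in the model as a second sparse parameter, gives them a penalty matched to the number of observations available per individual, and extracts bounds of different orders for the common and the individual parameters from one deterministic inequality. Model (\ref{model}) is a panel whose common parameter is the column space of $L^*$ and whose individual effects are the $c_j^*$. What is different is that each individual has unknown coordinates in this space, so that a fake user can choose its own leverage. We control the leverage by confining all columns to a convex set which is learned along the way. In particular, we

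\begin{enumerate}
\item give finite sample error bounds, of different orders for the column space and for the individual columns, whenever $s\le c\,np/(\mu r)$. They hold simultaneously for all adversaries, including those who first inspect the data.
\item show that in the absence of noise the recovery is exact after logarithmically many rounds, all of which use the same sample. Thus the necessary condition in (\ref{gap}) is also sufficient, up to an absolute constant.
\item show that at small $p$ the convex program without leverage control fails once $s$ exceeds a constant times $np/(\mu r)^{3/2}$. The exponent in (\ref{gap}) is therefore a property of that program and not of its analysis.
\end{enumerate}

Several ingredients are borrowed. The pair of penalties, and the comparison with a matrix that has the correct column space, come from \cite{xcs12} and \cite{cxcs16}. Bounding leverage is classical in robust regression \citep{hampel86}, and refining a leverage estimate along a decreasing sequence of ridge parameters is familiar from matrix sketching \citep{kapralov17}. Our dual certificate is built by the golfing scheme of \cite{gross11}, with row and column norms tracked as in \cite{chen15}.

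Section \ref{setup} defines the estimator. Section \ref{results} contains the error bounds and the lower bound, and Section \ref{exact} deals with exact recovery. Section \ref{plain} studies the program without leverage control and Section \ref{concl} concludes. The proofs are in the appendix.

\section{Setup and notation}\label{setup}

Let $L^*=U\Sigma V'$ be a compact singular value decomposition with $r\ge1$ and smallest singular value $\sigma_r$. Assume $m,n\ge2$. The rows of $U$ and $V$, viewed as vectors in $\R^r$, are $u_i$ and $v_j$. Throughout, $\nu_U$ and $\nu$ are numbers such that
\begin{align}
\max_i\|u_i\|^2\le\nu_U,\qquad \max_j\|v_j\|^2\le \nu.\label{incoh}
\end{align}
For a $\mu$-incoherent matrix one takes $\nu_U=\mu r/m$ and $\nu=\mu r/n$.

For a matrix $A$, $A_j$ is its $j$th column and $A_J$ is the submatrix of columns in $J$. The spectral, Frobenius and nuclear norms are $\|A\|$, $\|A\|_F$ and $\|A\|_*$, and $\|A\|_{2,1}=\sum_j\|A_j\|$. If $A$ has full column rank, $P_A$ is the orthogonal projection on $\spn(A)$ and $P_A^\perp=I-P_A$. Let $T$ be the space of matrices of the form $UA'+XV'$ and let $\cP_T$ be the orthogonal projection on it. We write $D_\perp=D-\cP_TD=P_U^\perp DP_V^\perp$.

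The set of sampled entries, before any manipulation, is $\Omega$. The map $\cP_\Omega$ sets all other entries to zero, and $P_j$ is the coordinate projection on $\{i:(i,j)\in\Omega\}$. Knowing $L^*$, $\Omega$ and the noise, the adversary selects $J\subseteq\{1,\dots,n\}$ with $|J|\le s$, and for $j\in J$ selects $c_j^*$ and a coordinate projection $R_j$. For $j\notin J$ we have $R_j=P_j$ and $c_j^*=0$. Only $(R_j,y_j)_{j=1}^n$ is observed. An adversary who appends columns, as in \cite{cxcs16}, is a special case: pad $L^*$ with zero columns, which does not affect (\ref{incoh}). The noise is arbitrary and has size $\delta=\sum_{j\notin J}\|P_j\epsilon_j\|$.

\subsection{The estimator}
Consider the minimization of $\|L\|_*+\lambda\sum_j\|c_j\|$ subject to $R_j(L_j+c_j)=y_j$ for all $j$. Eliminating the individual effects gives the objective function
\begin{align}
F(L)=\|L\|_*+\lambda\sum_{j=1}^n\|y_j-R_jL_j\|.\label{obj}
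\end{align}
Let $\tau_0\ge\|L^*\|$, $\tau_t=2^{-t}\tau_0$ and $L^0=0$. In round $t=0,1,\dots$ we form the convex set
\begin{align}
\cK_t=\big\{L^tw+f:\ \|w\|\le2\sqrt\nu,\ \|f\|\le8\tau_t\sqrt\nu\big\}\subseteq\R^m\label{Kt}
\end{align}
and let $L^{t+1}$ minimize $F$ over all matrices whose columns lie in $\cK_t$. We allow inexact minimization: $L^{t+1}$ must be feasible, and its objective value may exceed the minimum by $\eta_t\ge0$. The estimated individual effects are $\hat c_j=y_j-R_jL_j^{t+1}$.

The set $\cK_t$ expresses that, down to the resolution $\tau_t$, each column is a combination of all columns with small coefficients. Honest columns have this property because $L^*_j=L^*Vv_j$. Each round is a semidefinite program of polynomial size.

\subsection{A restricted eigenvalue type bound}
The two penalties together measure a perturbation $D$ by
\begin{align*}
G(D)=\|D_\perp\|_*+\lambda\|\cP_\Omega D\|_{2,1}.
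\end{align*}
Lemma \ref{RE} in the appendix plays the part of the restricted eigenvalue condition in \cite{kock13}. It shows that $G(D)$ controls changes of the column space at the scale $G(D)/\sqrt p$, and changes of individual columns at the larger scale $G(D)/(\lambda\sqrt p)$. Keeping these scales apart is essential. Only the first is small enough for $\tau_t$ to be halved in every round.

\section{Results for the estimator}\label{results}

We work on two events, neither of which involves the adversary:
\begin{align*}
\cA&=\Big\{\tfrac p2\|Z\|_F^2\le\|\cP_\Omega Z\|_F^2\le\tfrac{3p}2\|Z\|_F^2\ \text{ for all }Z\in T\Big\},\\
\cB&=\Big\{\text{there is }Q=\cP_\Omega Q\text{ with }\cP_TQ=UV',\ \|Q_\perp\|\le\tfrac12,\ \max_j\|Q_j\|\le\tfrac\lambda2\Big\}.
\end{align*}
Our first result is deterministic. No attempt has been made to optimize the constants.

\begin{theorem}\label{thm1}
Suppose that
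\begin{align}
\sqrt{\nu/p}\le\lambda\le1\qquad\text{and}\qquad s\lambda^2\le10^{-7}.\label{lam}
\end{align}
On $\cA\cap\cB$, for every adversary and every $t$ such that $\lambda\delta+\eta_u\le10^{-4}\sqrt p\,\tau_u$ for all $u\le t$,
\begin{align}
\|P_U^\perp L^{t+1}\|_F\le\frac{\tau_t}{100}\qquad\text{and}\qquad
\|(L^{t+1}-L^*)_{J^c}\|_F\le\frac{\tau_t}{100\lambda}.\label{bounds}
\end{align}
\end{theorem}

The first bound concerns the common parameter and the second the individual columns. A larger $\lambda$ makes $\cB$ more likely but lowers the admissible number of fake users, so $\lambda$ should be as small as $\cB$ permits. To attach probabilities we assume:

\begin{itemize}
\item[A1)] $L^*$ is non-random and satisfies (\ref{incoh}).
\item[A2)] Each pair $(i,j)$ belongs to $\Omega$ independently with probability $p$.
\end{itemize}

\begin{theorem}\label{thm2}
Let A1) and A2) hold and set $\lambda=10\sqrt{\nu/p}$. There is an absolute constant $C$ such that if
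\begin{align}
p\ge C\max(\nu_U,\nu)\log^2(m+n)\qquad\text{and}\qquad s\le10^{-9}\,p/\nu,\label{main}
\end{align}
then (\ref{lam}) holds and $P(\cA\cap\cB)\ge1-(m+n)^{-10}$. With at least this probability the conclusion of Theorem \ref{thm1} holds for all adversaries at once.
\end{theorem}

For a $\mu$-incoherent matrix the second condition reads $s\le10^{-9}np/(\mu r)$. It contains no logarithm, and (\ref{main}) does not involve the singular values of $L^*$.

If $\delta=0$, the error is halved in every round and each program need only be solved to accuracy $10^{-4}\sqrt p\,\tau_t$. Error $\varepsilon$ is thus reached in time polynomial in $m$, $n$ and $\log(\tau_0/\varepsilon)$. If a bound $\bar\delta\ge\delta$ is known, with $\bar\delta>0$, take $\tau_0\geq2\cdot10^4\lambda\bar\delta/\sqrt p$ and $\eta_t\le\frac12 10^{-4}\sqrt p\,\tau_t$, and stop at the last $t$ with $\tau_t\ge2\cdot10^4\lambda\bar\delta/\sqrt p$. The error on the honest columns is then at most $400\bar\delta/\sqrt p$.

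The starting value can be computed from the data $Y=(y_1,\dots,y_n)$. On $\cA$ one has $\|P_jL_j^*\|^2\ge\frac p2\|L_j^*\|^2$, and $\|L^*_{J^c}\|_F^2\ge(1-s\nu)\|L^*\|_F^2\ge\frac12\|L^*\|^2$. Hence any $\tau_0\ge2(\|Y\|_F+\delta)/\sqrt p$ is admissible.

We next show that the condition on $s$ has the right order. For integers $a\ge2$ and $b\ge1$ with $ra\le m$ and $rb\le n$, define the \emph{block matrix} $L^*=UV'$ as follows. The $l$th column of $U$ is the normalized indicator of the coordinates $(l-1)a+1,\dots,la$, and $V$ is defined likewise with $b$ in place of $a$. Then (\ref{incoh}) holds with $\nu_U=1/a$ and $\nu=1/b$.

\begin{theorem}\label{lower}
Let $\nu_U=1/a$, $\nu=1/b$, $\delta=0$ and $s\ge2p/\nu$, and let A2) hold. For every estimator of the column space there are a rank $r$ matrix satisfying A1) and an adversary for which the estimator is wrong with probability at least $1/4$.
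\end{theorem}

This is a version, for our model, of the lower bound of \cite{cxcs16}. We include its short proof for completeness.

\section{Exact recovery}\label{exact}

One may also want to know which users are fake. A manipulated column with $y_j\in R_j\spn(U)$ is consistent with the true column space, so the natural aim is to flag all the others. Following \cite{cxcs16}, we call an estimate $L$ \emph{exact} if its column space is $\spn(U)$ and $L_j=L_j^*$ for all $j\notin J$. When $\delta=0$, an exact estimate has $\hat c_j=0$ for every honest column and $\hat c_j\ne0$ whenever $y_j\notin R_j\spn(U)$.

\begin{theorem}\label{thmexact}
Let (\ref{lam}) hold and let $\delta=0$. Suppose that $\eta_u\le10^{-4}\sqrt p\,\tau_u$ for $u<t$ and that $\eta_t=0$. Then, on $\cA\cap\cB$ and for every adversary:
\begin{enumerate}
\item if $\tau_t\le\sigma_r$, then $L^{t+1}$ is exact;
\item if the $r$th singular value of $L^t$ is at least $3\tau_t$, then $\tau_t\le\sigma_r$. Conversely, this singular value is at least $3\tau_t$ when $t\ge1$ and $\tau_t\le\sigma_r/8$.
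\end{enumerate}
\end{theorem}

Part (2) is a stopping rule for known $r$. Combining Theorems \ref{thm2} and \ref{thmexact} gives our main conclusion.

\begin{corollary}\label{cor}
Let A1) and A2) hold, let $L^*$ be $\mu$-incoherent, and let $\delta=0$. Suppose that
\[
p\ge C\,\frac{\mu r\log^2(m+n)}{\min(m,n)}\qquad\text{and}\qquad s\le10^{-9}\,\frac{np}{\mu r}.
\]
Take $\lambda=10\sqrt{\mu r/(np)}$ and $\eta_t=0$. Then, with probability at least $1-(m+n)^{-10}$, $L^{t+1}$ is exact for every adversary and every $t\ge\log_2(\tau_0/\sigma_r)$.
\end{corollary}

To see what is gained, let $m=n$, let $\mu$ be bounded, and let $r=n^\alpha$, $p=n^{-\beta}$ and $s=n^\gamma$ with $\alpha+\beta<1$. Exact recovery is achieved with probability tending to one if $\gamma<1-\alpha-\beta$, and it is impossible if $\gamma>1-\alpha-\beta$. The sufficient condition in (\ref{gap}) requires $\gamma<1-3\alpha/2-\beta$.

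\section{The program without leverage control}\label{plain}

We now show that the sets $\cK_t$ cannot be dropped. In the attack below the fake users concentrate their ratings on one block of items. This gives them leverage, which they spend on a single item.

\begin{theorem}\label{thmplain}
Let $L^*$ be the block matrix with $n\ge rb+s$, and let $\delta=0$, $p\ge1/a$ and $0<\lambda\le1/2$. Let $2\le g\le a$ be an integer and suppose that
\[
\omega:=\sqrt{pa/g}<1/40\qquad\text{and}\qquad s>10\,\omega\,p/\nu.
\]
On $\cA$, an adversary who alters at most $s$ zero columns of $L^*$ and reveals $g$ entries in each can ensure that no unconstrained minimizer of $F$ is exact. This remains true if arbitrary entries of the honest columns are discarded.
\end{theorem}

Take $a=m/(\mu r)$, $b=n/(\mu r)$ and $g=\lceil pm\rceil$, which is allowed when $p$ is below about $1/(\mu r)$. Then $\omega\le(\mu r)^{-1/2}$, so for $\mu r>1600$ the program fails as soon as $s>10\,np/(\mu r)^{3/2}$. The fake users reveal as many entries as a typical honest one, so trimming columns to that length does not remove the attack.

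\section{Conclusion}\label{concl}

The number of manipulated columns that matrix completion can withstand is of order $np/(\mu r)$, and this order is attained efficiently against an adversary who sees all the data. The estimator combines separately penalized individual effects with a leverage cap that is refined from round to round.

Two limitations remain. Our condition on $p$ is the same as that of \cite{cxcs16}, and it has one more logarithm than is needed without manipulation. By Theorem \ref{thm1}, removing this logarithm only requires a better bound on the probability of $\cB$. Also, our noise bound is a worst-case one, and we do not claim that it is optimal for independent noise.

\section{Appendix}

The first lemma refines an argument of \cite{cp10} by fitting each column separately before bounding the remainder.

\begin{lemma}\label{RE}
Let $\lambda\ge\sqrt{\nu/p}$. On $\cA$, every $D\in\R^{m\times n}$ can be written as $D=D^1+D^2$, where the columns of $D^1$ lie in $\spn(U)$ and, with $G=G(D)$,
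\begin{align}
\|D^1\|_{2,1}\le\frac{2G}{\lambda\sqrt p},\qquad\|D^2\|_F\le\frac{4G}{\sqrt p},\qquad\|DV\|_F\le\frac{4G}{\sqrt p}.\label{REb}
\end{align}
\end{lemma}

\begin{proof}
A matrix whose only nonzero column lies in $\spn(U)$ belongs to $T$. Hence, on $\cA$, the eigenvalues of $U'P_jU$ lie in $[p/2,3p/2]$ for every $j$. Put $D_j^1=U(U'P_jU)^{-1}U'P_jD_j$ and $D^2=D-D^1$. Then $P_jD^1_j$ is the orthogonal projection of $P_jD_j$ on $P_j\spn(U)$, so
\[
\|D_j^1\|\le\sqrt{2/p}\,\|P_jD_j\|,\qquad U'P_jD_j^2=0,\qquad\|P_jD_j^2\|\le\|P_jD_j\|.
\]
In particular $\|D^1\|_{2,1}\le\sqrt2G/(\lambda\sqrt p)$.

Let $Z=\cP_TD^2$. Since $D^1\in T$, we have $D^2=Z+D_\perp$. Write $Z=P_UZ+XV'$ with $X=P_U^\perp ZV$, so that $\|X\|\le\|Z\|_F$. Using $U'P_jD_j^2=0$,
\[
\ip{\cP_\Omega D^2}{Z}=\sum_j\ip{P_jD_j^2}{Xv_j}\le\sqrt\nu\,\|Z\|_F\|\cP_\Omega D\|_{2,1}.
\]
On the other hand, on $\cA$,
\[
\ip{\cP_\Omega D^2}{Z}=\|\cP_\Omega Z\|_F^2+\ip{D_\perp}{\cP_\Omega Z}\ge\tfrac p2\|Z\|_F^2-\sqrt{3p/2}\,\|D_\perp\|_F\|Z\|_F.
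\]
Since $\sqrt\nu\le\lambda\sqrt p$, the two displays give $\|Z\|_F\le\sqrt6\,G/\sqrt p$. Thus $\|D^2\|_F\le(\sqrt6+1)G/\sqrt p$. Finally,
\[
\|DV\|_F\le\sqrt\nu\,\|D^1\|_{2,1}+\|Z\|_F\le(\sqrt2+\sqrt6)G/\sqrt p.\qedhere
\]
\end{proof}

Call $M=U\Sigma\tilde V'$ a \emph{competitor} if the rows of $\tilde V$ satisfy $\tilde v_j=v_j$ for $j\notin J$ and $\|\tilde v_j\|\le17\sqrt\nu$ for $j\in J$. Under (\ref{lam}),
\begin{align}
\|\tilde V-V\|_F\le\theta:=18\sqrt{s\nu}\le18\lambda\sqrt{sp}\le\sqrt p/100.\label{theta}
\end{align}
In particular, every competitor is exact. The next lemma is our basic inequality.

\begin{lemma}\label{basic}
Let (\ref{lam}) hold, let $M$ be a competitor, and let $F(L)\le F(M)+\eta$. On $\cA\cap\cB$ the matrix $D=L-M$ satisfies
\[
G(D)\le160\lambda\|D_J\|_{2,1}+8\lambda\delta+4\eta.
\]
\end{lemma}

\begin{proof}
Put $d=\|D_J\|_{2,1}$, $E=\tilde V-V$ and $\Gamma=\tilde V'\tilde V-I$. The rows of $E$ vanish outside $J$ and have norm at most $18\sqrt\nu$. Also $\Gamma=\sum_{j\in J}(\tilde v_j\tilde v_j'-v_jv_j')$, so $\|\Gamma\|_F\le290s\nu\le\theta^2$.

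We first bound the polar factor of $M$, in the manner of \cite{li97}. Let $S=(\Sigma(I+\Gamma)\Sigma)^{1/2}$ and $B=S^{-1}\Sigma$. The polar factor is $UB\tilde V'$, and $B(I+\Gamma)B'=I$ gives $\|B\|\le2$. Moreover,
\[
S(I-B)+(I-B)\Sigma=S^{-1}(S^2-\Sigma^2)=B\Gamma\Sigma.
\]
Let $S=O\,\mathrm{diag}(\rho_k)\,O'$ with $O$ orthogonal, and $\Sigma=\mathrm{diag}(\sigma_l)$. The last display says that $(O'(I-B))_{kl}=(O'B\Gamma)_{kl}\,\sigma_l/(\rho_k+\sigma_l)$. Hence $\|I-B\|_F\le\|B\Gamma\|_F\le2\theta^2$.

The subgradient inequality for the nuclear norm at $M$ is
\[
\|L\|_*-\|M\|_*\ge\ip{UB\tilde V'}{D}+\|P_U^\perp DP_{\tilde V}^\perp\|_*.
\]
For the first term, $UB\tilde V'=UV'+U(B-I)V'+UBE'$ yields
\[
\ip{UB\tilde V'}{D}\ge\ip{UV'}{D}-2\theta^2\|DV\|_F-36\sqrt\nu\,d.
\]
For the second, note that $DP_V^\perp=DP_{\tilde V}^\perp P_V^\perp+D\tilde V(I+\Gamma)^{-1}E'P_V^\perp$ and $\|D\tilde V\|_F\le\|DV\|_F+18\sqrt\nu\,d$. Since $\|A_1A_2\|_*\le\|A_1\|_F\|A_2\|_F$,
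\[
\|D_\perp\|_*\le\|P_U^\perp DP_{\tilde V}^\perp\|_*+2\theta\big(\|DV\|_F+18\sqrt\nu\,d\big).
\]
By (\ref{REb}) and (\ref{theta}), $(2\theta^2+2\theta)\|DV\|_F\le G(D)/4$. As $\sqrt\nu\le\lambda$, we conclude that
\begin{align}
\|L\|_*-\|M\|_*\ge\ip{UV'}{D}+\|D_\perp\|_*-G(D)/4-37\lambda d.\label{nuc}
\end{align}

Next consider $\|y_j-R_jL_j\|-\|y_j-R_jM_j\|$. For $j\notin J$ it is at least $\|P_jD_j\|-2\|P_j\epsilon_j\|$. For $j\in J$ it is at least $-\|D_j\|\ge\|P_jD_j\|-2\|D_j\|$. Summing over $j$ and using (\ref{nuc}),
\[
\eta\ge F(L)-F(M)\ge\ip{UV'}{D}+\tfrac34G(D)-39\lambda d-2\lambda\delta.
\]
On $\cB$ we have $\ip{UV'}{D}=\ip{Q}{\cP_\Omega D}-\ip{Q_\perp}{D_\perp}\ge-G(D)/2$, and the lemma follows.
\end{proof}

Let $\Psi_t=(L^*L^{*\prime}+\tau_t^2I)^{-1/2}$. We say that round $t$ is \emph{calibrated} if
\begin{align}
L_j^*\in\cK_t\ \text{ for all }j\qquad\text{and}\qquad\|\Psi_tL^t\|\le2.\label{cal}
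\end{align}
In that case the matrices $B_1=L^{*\prime}\Psi_t^2L^t$ and $B_2=\tau_t\Psi_t^2L^t$ satisfy
\begin{align}
L^t=L^*B_1+\tau_tB_2,\qquad\|B_1\|\le2,\qquad\|B_2\|\le2,\label{split}
\end{align}
and (\ref{Kt}) gives
\begin{align}
\|\Psi_tx\|\le12\sqrt\nu\qquad\text{for all }x\in\cK_t.\label{twelve}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm1}]
Round $0$ is calibrated because $L^0=0$ and $\|L_j^*\|\le\tau_0\sqrt\nu$. Assume that round $t$ is calibrated and that $\lambda\delta+\eta_t\le10^{-4}\sqrt p\,\tau_t$. We prove (\ref{bounds}) and show that round $t+1$ is calibrated. Write $L=L^{t+1}$ and $\tau=\tau_t$.

For $j\in J$ write $L_j=L^tw_j+f_j$ as in (\ref{Kt}), and set
\[
M_j=L^*B_1w_j=L^tw_j-\tau B_2w_j.
\]
For $j\notin J$ set $M_j=L_j^*$. The first expression shows that $M$ is a competitor, with $\tilde v_j=V'B_1w_j$ of norm at most $4\sqrt\nu$. The second shows that $M_j\in\cK_t$ and $\|L_j-M_j\|\le12\tau\sqrt\nu$. So $M$ is feasible, and Lemma \ref{basic} applies to $D=L-M$ with $\eta=\eta_t$. Since $\lambda\|D_J\|_{2,1}\le12s\lambda^2\sqrt p\,\tau$,
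\begin{align}
G(D)\le(1920\cdot10^{-7}+8\cdot10^{-4})\sqrt p\,\tau\le10^{-3}\sqrt p\,\tau.\label{Gb}
\end{align}
By Lemma \ref{RE}, $\|P_U^\perp L\|_F\le\|D^2\|_F\le0.004\tau$ and $\|D\|_F\le0.006\tau/\lambda$. This proves (\ref{bounds}).

By (\ref{theta}), $H=(\tilde V'V)^{-1}$ exists and has norm at most $2$. Since $U\Sigma=MVH$, for every $j$
\[
L_j^*=L(VHv_j)-DVHv_j.
\]
Here $\|VHv_j\|\le2\sqrt\nu$, and $\|DVHv_j\|\le0.008\tau\sqrt\nu$ by (\ref{REb}) and (\ref{Gb}). Thus $L_j^*\in\cK_{t+1}$.

It remains to bound $\|\Psi_{t+1}L\|$. Put $x_j=\|\Psi_{t+1}D_j\|$ and $x=\|\Psi_{t+1}D\|_F$. Both $L_j$ and $M_j$ lie in $\cK_t$, and $\Psi_{t+1}^2\preceq4\Psi_t^2$, so (\ref{twelve}) gives $x_j\le48\sqrt\nu$. Also $x_j\le2(\|D_j^1\|+\|D_j^2\|)/\tau$. Therefore
\[
x_j^2\le\frac{96\sqrt\nu}{\tau}\|D_j^1\|+\frac{2}{\tau}\,x_j\|D_j^2\|.
\]
Summing over $j$ and using the Cauchy--Schwarz inequality, (\ref{REb}), $\sqrt\nu\le\lambda\sqrt p$ and (\ref{Gb}),
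\[
x^2\le\frac{192\,G(D)}{\tau}+\frac{8\,G(D)}{\sqrt p\,\tau}\,x\le0.192+0.008\,x.
\]
Hence $x\le1/2$. Since $\|\Psi_{t+1}M\|\le\|\tilde V\|\le1+\theta$, we obtain $\|\Psi_{t+1}L\|\le2$.
\end{proof}

To bound the probabilities we use the matrix Bernstein inequality \citep[Theorem 1.6]{tropp12}. Let $X_k$ be independent centered $d_1\times d_2$ matrices with $\|X_k\|\le\kappa$, and suppose that $\sum_k\mathbb{E}X_kX_k'$ and $\sum_k\mathbb{E}X_k'X_k$ have norm at most $\kappa$. Then, for $0<h\le1$,
\begin{align}
P\Big(\Big\|\sum_kX_k\Big\|\ge h\Big)\le(d_1+d_2)\exp\big(-3h^2/(8\kappa)\big).\label{bern}
\end{align}
Let $\bar\nu=\max(\nu_U,\nu)$. Writing $Z_{i\cdot}$ for the $i$th row of $Z$, define
\[
\tn{Z}=\max\Big\{\|Z\|,\ \max_i\|Z_{i\cdot}\|/\sqrt{\nu_U},\ \max_j\|Z_j\|/\sqrt\nu\Big\}.
\]

\begin{lemma}\label{golf}
Let $Z\in T$ be non-random, let $\Omega'$ contain each entry independently with probability $q$, and put $N=q^{-1}\cP_{\Omega'}Z-Z$. With probability at least $1-4(m+n)^2e^{-cq/\bar\nu}$, where $c>0$ is absolute,
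\[
\|N\|\le\tfrac1{12}\tn{Z},\qquad\tn{\cP_TN}\le\tfrac14\tn{Z},\qquad\max_j\|(q^{-1}\cP_{\Omega'}Z)_j\|\le\sqrt{2\nu/q}\,\tn{Z}.
\]
\end{lemma}

\begin{proof}
Assume $\tn{Z}=1$. From $Z=P_UZ+ZP_V-P_UZP_V$ we get $|Z_{ij}|\le3\sqrt{\nu_U\nu}$. The variables $\xi_{ij}=q^{-1}\mathbf 1\{(i,j)\in\Omega'\}-1$ are independent and centered, with $|\xi_{ij}|\le1/q$ and variance at most $1/q$. With $e_i$ denoting standard basis vectors, consider
\[
\sum_{i,j}\xi_{ij}Z_{ij}e_ie_j',\qquad\sum_j\frac{\xi_{ij}Z_{ij}v_j}{\sqrt{\nu_U}},\qquad\sum_i\frac{\xi_{ij}Z_{ij}u_i}{\sqrt\nu},\qquad\sum_i\frac{\xi_{ij}Z_{ij}^2}{\nu}.
\]
The bounds on the entries, rows and columns of $Z$ show that (\ref{bern}) applies to each sum with $\kappa=9\bar\nu/q$. By a union bound over $i$ and $j$, all these sums have norm at most $1/12$ with the stated probability.

The first sum is $N$, and the last gives the bound on the columns of $q^{-1}\cP_{\Omega'}Z$. Finally, $\cP_TN=P_UN+NP_V-P_UNP_V$ has spectral norm at most $3/12$. Its $i$th row has norm at most $2\|u_i\|\|N\|+\|(NV)_{i\cdot}\|\le\frac3{12}\sqrt{\nu_U}$ by the second sum. Its columns are bounded in the same way by the third.
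\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Condition (\ref{lam}) follows from (\ref{main}) if $C\ge100$. The operator $p^{-1}\cP_T\cP_\Omega\cP_T-\cP_T$ is a sum of independent centered multiples of the rank one operators $\cP_T(e_ie_j')\otimes\cP_T(e_ie_j')$, and $\|\cP_T(e_ie_j')\|_F^2\le2\bar\nu$. Thus (\ref{bern}) with $\kappa=2\bar\nu/p$ and $h=1/2$ gives $P(\cA^c)\le\frac12(m+n)^{-10}$ for $C$ large.

Let $K=\lceil\log_4(8n)\rceil$ and $q_l=\frac p2(2^{-l}+K^{-1})$ for $l=1,\dots,K$. Since $\sum_lq_l\le p$, we may realize $\Omega$ as a superset of the union of independent samples $\Omega^l$ with rates $q_l$. Put $Z^0=UV'$ and
\[
Q^l=q_l^{-1}\cP_{\Omega^l}Z^{l-1},\qquad Z^l=Z^{l-1}-\cP_TQ^l=-\cP_T(Q^l-Z^{l-1}).
\]
Note that $\tn{Z^0}\le1$, that $Z^{l-1}\in T$ is independent of $\Omega^l$, and that $q_l\ge p/(2K)$. For $C$ large, Lemma \ref{golf} therefore shows that with probability at least $1-\frac12(m+n)^{-10}$, for all $l$,
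\[
\tn{Z^l}\le4^{-l},\qquad\|Q^l_\perp\|\le\tfrac1{12}4^{1-l},\qquad\max_j\|Q_j^l\|\le4^{1-l}\sqrt{2^{l+2}\nu/p}.
\]
The last bound uses $q_l\ge2^{-l-1}p$.

On $\cA$ the operator $\cP_T\cP_\Omega\cP_T$ is invertible on $T$. Let $Q^0=\cP_\Omega(\cP_T\cP_\Omega\cP_T)^{-1}Z^K$. Then $\cP_TQ^0=Z^K$ and
\[
\|Q^0\|_F\le\sqrt{2/p}\,\|Z^K\|_F\le\sqrt{2n\nu/p}\,4^{-K}\le\tfrac14\sqrt{\nu/p}.
\]
The matrix $Q=\sum_{l=0}^KQ^l$ is supported on $\Omega$ and has $\cP_TQ=UV'$. Moreover $\|Q_\perp\|\le\frac19+\frac14\le\frac12$, and
\[
\max_j\|Q_j\|\le\Big(\frac{2\sqrt2}{1-\sqrt2/4}+\frac14\Big)\sqrt{\nu/p}\le5\sqrt{\nu/p}=\lambda/2.
\]
So $\cB$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $L^*$ be the block matrix and let $L^{**}$ be obtained from it by changing the sign of the first row. Both satisfy (\ref{incoh}), and their column spaces differ because $a\ge2$. The two matrices disagree only at the entries $(1,j)$ with $j\le b$. The number $X$ of these entries that lie in $\Omega$ has mean $pb\le s/2$, so $P(X\le s)\ge1/2$ by Markov's inequality.

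When $X\le s$, the adversary takes over the corresponding columns and hides their first entry. On this event the data generated by $L^*$ and by $L^{**}$ from the same $\Omega$ coincide. The two error probabilities of any estimator therefore sum to at least $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmexact}]
By the proof of Theorem \ref{thm1}, round $t$ is calibrated. Write $L=L^{t+1}$ and $\rho=8\tau_t\sqrt\nu$.

For part (1) we use a competitor that is closer to $L$ than the previous one. Fix $j\in J$ and write $L_j=L^tw+f$ as in (\ref{Kt}). By (\ref{split}), $h=P_U^\perp L^tw$ has norm at most $\rho/2$. Put
\[
d_j=\|P_U^\perp L_j\|,\qquad\vartheta=\frac{d_j}{d_j+\rho/2},\qquad M_j=P_U\big(L^tw+(1-\vartheta)f\big).
\]
Then $M_j-L^tw=(1-\vartheta)(f-P_U^\perp L_j)-\vartheta h$, which has norm at most $(1-\vartheta)(\rho+d_j)+\vartheta\rho/2=\rho$. So $M_j\in\cK_t\cap\spn(U)$. Because $\tau_t\le\sigma_r$, (\ref{twelve}) gives
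\[
\|\Sigma^{-1}U'M_j\|\le\sqrt2\,\|\Psi_tM_j\|\le17\sqrt\nu.
\]
With $M_j=L_j^*$ for $j\notin J$, the matrix $M$ is thus a feasible competitor.

Let $D=L-M$. For $j\in J$ we have $D_j=P_U^\perp L_j+\vartheta P_Uf$, so $\|D_j\|\le d_j+\vartheta\rho\le3d_j$. Furthermore $P_U^\perp L_j=P_U^\perp D_j=(D_\perp)_j+P_U^\perp DVv_j$. By (\ref{REb}),
\[
\lambda\|D_J\|_{2,1}\le3\lambda\big(\sqrt s\,\|D_\perp\|_F+s\sqrt\nu\,\|DV\|_F\big)\le3\big(\lambda\sqrt s+4s\lambda^2\big)G(D)\le10^{-3}G(D).
\]
Lemma \ref{basic} with $\delta=\eta=0$ now gives $G(D)\le0.16\,G(D)$. Hence $G(D)=0$, and $D=0$ by Lemma \ref{RE}. So $L=M$ is exact.

For part (2), let $\hat\sigma$ be the $r$th singular value of $L^t$. By (\ref{cal}), $L^tL^{t\prime}\preceq4(L^*L^{*\prime}+\tau_t^2I)$, so $\hat\sigma^2\le4(\sigma_r^2+\tau_t^2)$. This proves the first claim. If $t\ge1$, take $M$ and $D$ from round $t-1$ of the proof of Theorem \ref{thm1}. Then $L^tV=U\Sigma\tilde V'V+DV$ with $\|DV\|\le\tau_t$. Hence $\hat\sigma\ge\sigma_r/2-\tau_t$, which proves the second.
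\end{proof}

\begin{proof}[Proof of Theorem \ref{thmplain}]
Let $k=\min(s,\lfloor1/(4\lambda^2)\rfloor)\ge1$ and let $J$ consist of $k$ zero columns of $L^*$. In each of them the adversary reveals the first $g$ coordinates and reports $y_j=zh$, where $z>0$ and
\[
h=\frac1{\sqrt2}\Big(e_1+\frac{1}{\sqrt{g-1}}\sum_{i=2}^ge_i\Big).
\]
Suppose that $F$ has an exact minimizer $L$ for arbitrarily large $z$. From $F(L)\le F(L^*)$ we get $\|L\|_*\le r+\lambda\sqrt k\,\|L\|_F\le r+\|L\|_*/2$. So $L$ stays bounded as $z\to\infty$.

By the first order conditions there is a subgradient $Q$ of the nuclear norm at $L$ with $Q_j=R_jQ_j$ and $\|Q_j\|\le\lambda$ for all $j$. Whenever $y_j-R_jL_j\neq0$, $Q_j$ equals $\lambda$ times this residual normalized to unit length. Hence $Q_j\to\lambda h$ for $j\in J$.

Write $L=U\tilde V'$, where $\tilde v_j=v_j$ for $j\notin J$, and put $B=(\tilde V'\tilde V)^{-1/2}$ and $W=\tilde VB$. The polar factor of $L$ is $UW'$, so $\|Q\|\le1$, $Q'U=W$ and $QW=U$. Let $w_j=U'Q_j$ denote the rows of $W$. For $j\notin J$ they equal $Bv_j$, so $W'W=I$ gives $B^2=I-\sum_{j\in J}w_jw_j'$. As $k\lambda^2\le1/4$, the eigenvalues of $B^2$ lie in $[3/4,1]$. On $\cA$, the first column, which is honest, yields
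\[
\tfrac34\nu\le\|w_1\|^2=\|U'P_1Q_1\|^2\le\tfrac{3p}2\lambda^2,\qquad\text{so that}\qquad\lambda^2\ge\frac{\nu}{2p}.
\]

Now consider the $(1,1)$ entry of $QW=U$, which equals $a^{-1/2}\le\sqrt p$. The honest columns contribute at most $\sqrt{3p/2}$ in absolute value. This follows from $\|Q\|\le1$ and from $\cA$ applied to $e_1(VBe_1)'\in T$. The contribution of the columns in $J$ converges to $k\lambda^2h_1(U'h)_1\ge\frac12k\lambda^2\sqrt{g/a}$. Therefore $k\lambda^2\le5\omega$.

If $k=s$, then $k\lambda^2\ge s\nu/(2p)>5\omega$. Otherwise $k\lambda^2\ge1/8>5\omega$. Either way we have a contradiction, so no minimizer is exact once $z$ is large enough. Only the upper bound in $\cA$ was used, and it persists when honest entries are discarded.
\end{proof}

\end{document}
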